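\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
  \newtheorem{proposition}{Proposition}
  \newtheorem{lemma}{Lemma}
  \newtheorem{theorem}{Theorem}
  \newtheorem{corollary}{Corollary}
  \newtheorem{remark}{Remark}

\title[First Lee-Yang zero]{A short proof of the convergence of the first Lee-Yang zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Jiang and Newman on the Ising model on $\mathbb{Z}^d$: as the domain grows, the modulus of the first Lee-Yang zero decreases to the radius of analyticity of the free energy, and this radius is positive exactly above the critical temperature. Apart from the existence of the thermodynamic limit, we use only the Lee-Yang theorem, the GKS inequalities and the sharpness of the phase transition. The main new step is a Riccati inequality for the square root of the truncated two-point function in an imaginary field. It shows that no zero has modulus less than $1/\sum_{v}\langle\sigma_0\sigma_v\rangle^{1/2}$.
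\end{abstract}

\maketitle

\section{Introduction and main result}
In this paper, we return to the proposal of Yang and Lee \cite{YL52,LY52} that the singularities of the free energy are produced by zeros of finite-volume partition functions. For the Ising zero nearest to the origin, this was established by Jiang and Newman \cite{JN24}. Our aim is to prove their theorem by a short and elementary argument.

We identify a nonempty finite set $\Lambda\subset\mathbb{Z}^d$ with the nearest-neighbor graph that it induces. At inverse temperature $\beta\geq0$ and external field $h$, the Ising partition function with free boundary conditions is
\begin{equation}
	Z_{\Lambda,\beta,h}:=\sum_{\sigma\in\{-1,+1\}^{\Lambda}}\exp\Big[\beta\sum_{uv\in\Lambda}\sigma_u\sigma_v+h\sum_{u\in\Lambda}\sigma_u\Big],
\end{equation}
and $\langle\cdot\rangle_{\Lambda,\beta,h}$ is the corresponding expectation. Let $\alpha_1(\Lambda,\beta)>0$ be the smallest modulus of a zero of $h\mapsto Z_{\Lambda,\beta,h}$. The Lee-Yang theorem \cite{LY52} places all zeros on the imaginary axis, so $Z_{\Lambda,\beta,h}$, being even in $h$, vanishes at $h=i\alpha_1(\Lambda,\beta)$.

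With $B_n:=[-n,n]^d\cap\mathbb{Z}^d$, the \textbf{free energy} in $\Lambda$ and its thermodynamic limit are
\begin{equation}
	f_{\Lambda,\beta}(h):=\frac{\ln Z_{\Lambda,\beta,h}}{|\Lambda|},\qquad f_{\beta}(h):=\lim_{n\to\infty}f_{B_n,\beta}(h),\qquad h\in\mathbb{R};
\end{equation}
the limit exists by Theorem 3.6 of \cite{FV18}. The \textbf{radius of analyticity} $R(\beta)$ is the supremum of those $r\geq0$ for which $f_\beta$ extends analytically from $(-r,r)$ to the disk $\{|h|<r\}$. We write $\beta_c(d)$ for the critical inverse temperature, with $\beta_c(1)=\infty$. The result to be proved is

\begin{theorem}[Jiang and Newman \cite{JN24}]\label{thm:main}
	Fix $d\geq1$ and $\beta\geq0$. For any finite sets $\Lambda_1\subset\Lambda_2\subset\cdots$ with union $\mathbb{Z}^d$,
	\begin{equation}
		\alpha_1(\Lambda_n,\beta)\downarrow R(\beta)\quad\text{as }n\uparrow\infty.
	\end{equation}
	The limit $R(\beta)$ is finite, and it is positive if and only if $\beta<\beta_c(d)$.
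\end{theorem}

Our proof also yields an explicit zero-free disk. Let $\langle\cdot\rangle_{\mathbb{Z}^d,\beta,0}$ be the limit of $\langle\cdot\rangle_{\Lambda,\beta,0}$ as $\Lambda\uparrow\mathbb{Z}^d$.

\begin{corollary}\label{cor:gap}
	For $\beta<\beta_c(d)$ and every finite $\Lambda\subset\mathbb{Z}^d$,
	\begin{equation}\label{eq:gap}
		\alpha_1(\Lambda,\beta)\geq R(\beta)\geq\Big(\sum_{v\in\mathbb{Z}^d}\langle\sigma_0\sigma_v\rangle_{\mathbb{Z}^d,\beta,0}^{1/2}\Big)^{-1}>0.
	\end{equation}
\end{corollary}

\begin{remark}
	If $\langle\sigma_0\sigma_v\rangle_{\mathbb{Z}^d,\beta,0}\leq A(1+|v|)^{-a}e^{-m|v|}$ for all $v$, with $0\leq a<2d$ and $0<m\leq1$, then \eqref{eq:gap} gives $R(\beta)\geq c\,m^{d-a/2}$ with $c=c(A,a,d)>0$. For $d=2$ and $a=1/4$ this is the exponent $15/8$, which Borgnia, Chung and Shapiro \cite{BCS26} obtained by a block expansion.
\end{remark}

The proof in \cite{JN24} rests on the signs and monotonicity of Ursell functions \cite{Shl86,CJN23}, on Lebowitz's bounds for derivatives of the free energy \cite{Leb72}, and on Ott's theorem that weak mixing implies analyticity \cite{Ott20}. At $\beta_c(d)$ it also uses the continuity of the magnetization (see \cite{ADCS15}). An error in \cite{CJN23} was found in \cite{BCS26}, and Camia, Jiang and Newman then gave a new, shorter proof of monotonicity \cite{CJN26}. It is also noted in \cite{BCS26} that a zero-free disk for $\beta<\beta_c(d)$ can be derived from the strong spatial mixing proved in \cite{DSS23} together with the Dobrushin-Shlosman theory of complete analyticity.

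We assume none of these results. Besides the facts already recalled, we need only the following two, both of which are also used in \cite{JN24}.
\begin{enumerate}[(a)]
	\item \textbf{GKS inequalities} \cite{Gri67,KS68}. For $h\geq0$, the expectations $\langle\sigma_u\rangle_{\Lambda,\beta,h}$ and $\langle\sigma_u\sigma_v\rangle_{\Lambda,\beta,h}$ are nonnegative and increasing in $\Lambda$.
	\item \textbf{Sharpness} \cite{ABF87,Sim80} (see also \cite{DCT16}). If $\beta<\beta_c(d)$, then $\langle\sigma_0\sigma_v\rangle_{\mathbb{Z}^d,\beta,0}$ decays exponentially in $|v|$. If $\beta\geq\beta_c(d)$, then $\sum_v\langle\sigma_0\sigma_v\rangle_{\mathbb{Z}^d,\beta,0}=\infty$.
\end{enumerate}

The next section draws two consequences from one sum-of-squares identity (Lemma~\ref{lem:sos}). The first is monotonicity in the graph (Proposition \ref{prop:mono}). The identity, and the idea of differentiating it to get monotonicity, are due to \cite{CJN26}. We derive it without random currents, and we replace the induction on the degree and the interpolation of couplings in \cite{CJN26} by the deletion of a single edge. The second consequence is a lower bound on the first zero (Proposition \ref{prop:gap}), which takes the place of the mixing and analyticity theorems above. It starts from a discriminant argument known in the theory of stable polynomials \cite{Bra07,WW09}; the Riccati inequality that follows, and the bound itself, are to our knowledge new. The passage to infinite volume then uses Vitali's theorem, in the spirit of \cite{YL52}, and comparisons between boxes similar to those in \cite{JN24}.

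\section{Proof of the main result}
Fix $\beta\geq0$. For a finite graph $G=(V,E)$ and $x\in\mathbb{R}^V$, the partition function in the imaginary field $ix$ is
\begin{equation}
	Z_G(x):=\sum_{\sigma\in\{-1,+1\}^V}\exp\Big[\beta\sum_{ab\in E}\sigma_a\sigma_b+i\sum_{a\in V}x_a\sigma_a\Big],
\end{equation}
with $Z_\emptyset:=1$. It is real, by the symmetry $\sigma\mapsto-\sigma$. Where $Z_G(x)\neq0$, we write $\langle\cdot\rangle_G$ for the normalized complex average, and $\langle X;Y\rangle_G:=\langle XY\rangle_G-\langle X\rangle_G\langle Y\rangle_G$. With $\partial_u:=\partial/\partial x_u$, set
\begin{equation}
	\Delta_{uv}:=\partial_uZ_G\,\partial_vZ_G-Z_G\,\partial_u\partial_vZ_G=Z_G^2\,\langle\sigma_u;\sigma_v\rangle_G.
\end{equation}
Vertices $u,v,w$ are allowed to coincide throughout. For $U\subset V$, the graph $G-U$ is obtained by deleting $U$ and all edges that meet it.

\begin{lemma}[\cite{CJN26}]\label{lem:sos}
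	For $u,v\in V$ there are constants $c_{uv}(U)\geq0$, independent of $x$, such that
	\begin{equation}\label{eq:sos}
		\Delta_{uv}(x)=\sum_{U\subset V}c_{uv}(U)\,Z_{G-U}(x)^2,\qquad\forall x\in\mathbb{R}^V.
	\end{equation}
\end{lemma}
\begin{proof}
	Write $\Delta_{uv}$ as a sum over two configurations $\sigma,\sigma'$, and put $s=(\sigma+\sigma')/2$ and $t=(\sigma-\sigma')/2$, so that $(s_a,t_a)\in\{(\pm1,0),(0,\pm1)\}$. Since $\sigma_a\sigma_b+\sigma'_a\sigma'_b=2s_as_b+2t_at_b$, expanding $\prod_{ab}\big[1+(e^{2\beta t_at_b}-1)\big]$ gives
	\begin{equation}
		\Delta_{uv}=2\sum_{\omega\subset E}\sum_{s,t}t_ut_v\exp\Big[2\beta\sum_{ab\in E}s_as_b+2i\sum_{a\in V}x_as_a\Big]\prod_{ab\in\omega}\big(e^{2\beta t_at_b}-1\big).
	\end{equation}
	Group the terms by the vertex set $U$ of the component of $u$ in $(V,\omega)$. In a nonzero term, $t_a\neq0$ and hence $s_a=0$ for every $a\in U$. Thus the fields on $U$ drop out, and no factor couples $U$ to $V\setminus U$. If $v\notin U$, reversing $t$ on $U$ shows that the contribution of $U$ is $0$. If $v\in U$, the sum over the spins and edges of $G-U$ rebuilds $Z_{G-U}^2$, and the remaining factor is
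	\begin{equation}
		c_{uv}(U)=2\sum_{\omega:\,(U,\omega)\text{ connected}}\ \sum_{t\in\{-1,+1\}^U}t_ut_v\prod_{ab\in\omega}\big(\cosh2\beta-1+t_at_b\sinh2\beta\big).
	\end{equation}
	This is nonnegative, because the summand is a polynomial in $t$ with nonnegative coefficients and every monomial sums to $0$ or $2^{|U|}$.
\end{proof}

Near $x=0$, define $F_G(x):=-\ln[Z_G(x)/Z_G(0)]$. We write $\phi\succeq0$ if all Taylor coefficients of $\phi$ at $x=0$ are nonnegative. This property is preserved by sums, products, partial derivatives and exponentiation.

\begin{proposition}\label{prop:mono}
	If $H$ is a subgraph of $G$, then $F_G-F_H\succeq0$. In particular, taking $H$ empty, $F_G\succeq0$.
\end{proposition}
\begin{proof}
	We use induction on $|V|+|E|$, the case $H=G$ being trivial. By the induction hypothesis, it suffices to treat the case where $H$ arises from $G$ by deleting an isolated vertex or an edge. For an isolated vertex $v$ we have $F_G-F_H=-\ln\cos x_v\succeq0$, as one sees from $\tan'=1+\tan^2$.

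	Now let $H$ be $G$ without the edge $vw$. Write $Z$ for $Z_H$, and let $\Delta$ and $c$ refer to $H$. Since $\langle\sigma_v\sigma_w\rangle_H=-\partial_v\partial_wZ/Z$, the product rule gives, for every vertex $u$,
	\begin{equation}\label{eq:edge}
		\partial_u\langle\sigma_v\sigma_w\rangle_H=\frac{\partial_uZ\,\partial_v\partial_wZ-Z\,\partial_u\partial_v\partial_wZ}{Z^2}=\frac{\partial_w\Delta_{uv}+\partial_v\Delta_{uw}}{2Z^2}.
	\end{equation}
	Differentiating \eqref{eq:sos} and applying the induction hypothesis to $H$ and $H-U$, we get
	\begin{equation}
		-\frac{\partial_w\Delta_{uv}}{2Z^2}=\sum_{U\subset V}c_{uv}(U)\,\frac{Z_{H-U}(0)^2}{Z_H(0)^2}\,e^{2(F_H-F_{H-U})}\,\partial_wF_{H-U}\succeq0,
	\end{equation}
	and likewise with $v$ and $w$ exchanged. By \eqref{eq:edge}, every nonconstant Taylor coefficient of $\langle\sigma_v\sigma_w\rangle_H$ is therefore nonpositive. Hence
	\begin{equation}
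		\frac{Z_G}{Z_H}=\cosh\beta+\langle\sigma_v\sigma_w\rangle_H\sinh\beta=\frac{Z_G(0)}{Z_H(0)}\,(1-p)
	\end{equation}
	with $p\succeq0$ and $p(0)=0$, and so $F_G-F_H=-\ln(1-p)=\sum_{k\geq1}p^k/k\succeq0$.
\end{proof}

We turn to the lower bound on the first zero. Let $C_{uv}:=\langle\sigma_u;\sigma_v\rangle_G=-\partial_u\partial_v\ln|Z_G|$. By Lemma~\ref{lem:sos}, $C_{uv}(x)\geq0$ at \emph{every} real $x$ with $Z_G(x)\neq0$. This positivity controls the derivatives of $C_{uv}$ as well.

\begin{lemma}\label{lem:disc}
	If $x\in\mathbb{R}^V$ and $Z_G(x)\neq0$, then for all $u,v,w\in V$,
	\begin{equation}\label{eq:disc}
		|\partial_wC_{uv}|\leq2\sqrt{C_{uv}C_{uw}C_{wv}}.
	\end{equation}
\end{lemma}
\begin{proof}
	Adding $\eta\in(-\pi/2,\pi/2)$ to $x_w$ multiplies the weight of $\sigma$ by $(1+i\sigma_w\tan\eta)\cos\eta$. As long as the new partition function is nonzero, each average $\langle X\rangle_G$ is thus replaced by
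	\begin{equation}
		\langle X\rangle_G+iy\,\langle X;\sigma_w\rangle_G,\qquad y:=\frac{\tan\eta}{1+i\langle\sigma_w\rangle_G\tan\eta}.
	\end{equation}
	Taking $X=\sigma_u\sigma_v$, $\sigma_u$ and $\sigma_v$, we see that $C_{uv}$ is replaced by the quadratic polynomial
	\begin{equation}\label{eq:quad}
		C_{uv}+y\,\partial_wC_{uv}+y^2\,C_{uw}C_{wv},
	\end{equation}
	where the linear coefficient is identified from $y=\eta+O(\eta^2)$. Since $i\langle\sigma_w\rangle_G=\partial_wZ_G/Z_G$ is real, $y$ runs through all real numbers with at most one exception. So \eqref{eq:quad} is nonnegative for all real $y$, and its discriminant is nonpositive.
\end{proof}

\begin{proposition}\label{prop:gap}
	For every nonempty finite $\Lambda\subset\mathbb{Z}^d$,
	\begin{equation}
		\alpha_1(\Lambda,\beta)\geq\Big(\max_{u\in\Lambda}\sum_{v\in\Lambda}\langle\sigma_u\sigma_v\rangle_{\Lambda,\beta,0}^{1/2}\Big)^{-1}.
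	\end{equation}
\end{proposition}
\begin{proof}
	Take $G=\Lambda$ and $x=(\theta,\dots,\theta)$ with $0\leq\theta<\alpha_1:=\alpha_1(\Lambda,\beta)$, and put
	\begin{equation}
		g_{uv}(\theta):=\sqrt{C_{uv}},\qquad S(\theta):=\max_{u}\sum_{v}g_{uv}(\theta).
	\end{equation}
	We must show that $\alpha_1\geq1/S(0)$. By Lemma \ref{lem:disc}, for every $\varepsilon>0$,
	\begin{equation}
		\frac{d}{d\theta}\sqrt{C_{uv}+\varepsilon}=\sum_{w}\frac{\partial_wC_{uv}}{2\sqrt{C_{uv}+\varepsilon}}\leq\sum_{w}g_{uw}\,g_{wv}.
	\end{equation}
	Integrate, let $\varepsilon\downarrow0$, sum over $v$ and maximize over $u$. This gives
	\begin{equation}\label{eq:riccati}
		S(\theta)\leq T(\theta):=S(0)+\int_0^\theta S(\tau)^2\,d\tau.
	\end{equation}
	Then $T'\leq T^2$, so $1/S(\theta)\geq1/T(\theta)\geq1/S(0)-\theta$. If $\alpha_1<1/S(0)$, then $S$ is bounded on $[0,\alpha_1)$. Since
	\begin{equation}
		0\leq-\frac{d^2}{d\theta^2}\ln Z_{\Lambda,\beta,i\theta}=\sum_{u,v}C_{uv}\leq|\Lambda|\,S(\theta)^2,
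	\end{equation}
	$\ln Z_{\Lambda,\beta,i\theta}$ is then bounded there too, which contradicts $Z_{\Lambda,\beta,i\alpha_1}=0$.
\end{proof}

It remains to pass to infinite volume.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:gap}]
	\emph{Step 1: monotonicity.} The series
	\begin{equation}
		F_\Lambda(\theta,\dots,\theta)=-\ln\frac{Z_{\Lambda,\beta,i\theta}}{Z_{\Lambda,\beta,0}}=\sum_{k\geq1}a_k(\Lambda)\,\theta^k
	\end{equation}
	has radius of convergence $\alpha_1(\Lambda,\beta)$. For $\Lambda\subset\Lambda'$, Proposition \ref{prop:mono} gives $0\leq a_k(\Lambda)\leq a_k(\Lambda')$, and hence $\alpha_1(\Lambda',\beta)\leq\alpha_1(\Lambda,\beta)$. Every finite set lies in some $\Lambda_n$, so
	\begin{equation}
		\alpha_1(\Lambda_n,\beta)\downarrow\alpha_*:=\inf_{\Lambda\text{ finite}}\alpha_1(\Lambda,\beta)\leq\alpha_1(\{0\},\beta)=\pi/2.
	\end{equation}

	\emph{Step 2: if $\alpha_*>0$, then $R(\beta)=\alpha_*$.} Each $f_{B_N,\beta}$ extends analytically to the disk $\{|h|<\alpha_*\}$, where $\operatorname{Re}f_{B_N,\beta}(h)\leq\ln2+d\beta+|h|$. These functions converge on the real diameter, in particular at $0$, so by the Borel-Carath\'eodory inequality they are locally uniformly bounded. By Vitali's theorem they converge locally uniformly to an analytic extension of $f_\beta$. Thus $R(\beta)\geq\alpha_*$, and $a_k(B_N)/|B_N|$ tends to the $k$th Taylor coefficient $b_k$ of $f_\beta(0)-f_\beta(i\theta)$.

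	The graph $B_N$ has as a subgraph the disjoint union of $\lfloor(2N+1)/(2n+1)\rfloor^d$ translates of $B_n$. Applying Proposition \ref{prop:mono} to this subgraph and letting $N\to\infty$, we obtain
	\begin{equation}
		b_k\geq\frac{a_k(B_n)}{|B_n|}\geq0,\qquad\forall k,n\in\mathbb{N}.
	\end{equation}
	So the Taylor series of $f_\beta$ has radius of convergence at most $\alpha_1(B_n,\beta)$ for every $n$, and $R(\beta)\leq\alpha_*$.

	\emph{Step 3: $\beta<\beta_c(d)$.} By Proposition \ref{prop:gap} and (a),
	\begin{equation}
		\alpha_*\geq\Big(\sum_{v\in\mathbb{Z}^d}\langle\sigma_0\sigma_v\rangle_{\mathbb{Z}^d,\beta,0}^{1/2}\Big)^{-1},
	\end{equation}
	which is positive by (b). Step 2 gives $R(\beta)=\alpha_*>0$, and with it Corollary \ref{cor:gap}.

	\emph{Step 4: $\beta\geq\beta_c(d)$.} Let $h\geq0$ and $N>n$. By (a), $\langle\sigma_u\rangle_{B_N,\beta,h}$ is nonnegative for all $u\in B_N$ and is at least $\langle\sigma_0\rangle_{B_n,\beta,h}$ for $u\in B_{N-n}$. Hence $f'_{B_N,\beta}(h)\geq\langle\sigma_0\rangle_{B_n,\beta,h}|B_{N-n}|/|B_N|$. Integrating and letting $N\to\infty$, we get, for fixed $n$ as $h\downarrow0$,
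	\begin{equation}
		f_\beta(h)-f_\beta(0)\geq\int_0^h\langle\sigma_0\rangle_{B_n,\beta,\tau}\,d\tau=\frac{h^2}{2}\sum_{v\in B_n}\langle\sigma_0\sigma_v\rangle_{B_n,\beta,0}+o(h^2).
	\end{equation}
	By monotone convergence and (b), the last sum tends to $\infty$ with $n$. Therefore $[f_\beta(h)-f_\beta(0)]/h^2\to\infty$ as $h\downarrow0$. Since $f_\beta$ is even, it cannot be analytic at $0$; that is, $R(\beta)=0$. Step 2 then forces $\alpha_*=0=R(\beta)$.
\end{proof}

\end{document}
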